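\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\boldsymbol{c}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\FF}{\overline{\boldsymbol{F}}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\SKN}{\mathrm{KN}'}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Na}{\mathrm{Na}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Kronecker--Nagata rings without cancellation]{Kronecker--Nagata rings without cancellation and a conjecture of Fontana and Loper}
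\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\star$ be a semistar operation on an integral domain $D$. Fontana and Loper introduced two rings, $\KN(D,\star)$ and $\SKN(D,\star)$, which lie between the Nagata ring and the Kronecker function ring. Their main theorem describes the first ring by contents of polynomials and identifies its localizations as Nagata rings. They conjectured a similar description by contents for the second. We remove the cancellation hypothesis from their theorem, find the exact condition under which its conclusion on localizations holds for $\SKN(D,\star)$, and classify all rings of rational functions that are locally Nagata rings. The conjecture is false. It holds for every semistar operation on $D$ if and only if the integral closure of $D$ is a Pr\"ufer domain and $D_P$ is a valuation domain for each nonmaximal prime $P$.
\end{abstract}

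\maketitle

\section{Introduction}

Throughout, $D$ is an integral domain with quotient field $K$ and integral closure $\overline D$. For $f\in K[X]$, the \emph{content} $\co(f)$ is the $D$-module generated by the coefficients of $f$.

The Nagata ring $D(X)$ and the Kronecker function ring of an integrally closed domain each have two descriptions \cite[Sections 32 and 33]{G}. One imposes conditions on the contents of numerators and denominators. The other intersects the Nagata rings $L(X)$ of a family of quasilocal overrings $L$, and the minimal members of the family are then recovered by localizing. The same is true of the rings $\Na(D,\star)$ and $\Kr(D,\star)$ attached to a semistar operation $\star$ (cf. \cite{FL1}, \cite{FL2}).

In \cite{FL}, Fontana and Loper interpolated between these constructions by means of the rings
\[
\KN(D,\star):=\bigcap_{L\in\cL}L(X)\ \subseteq\ \SKN(D,\star):=\bigcap_{L\in\cL'}L(X).
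\]
Here $\cL$ and $\cL'$ are the sets of monolocalities and of strong monolocalities of $\star$ (the definitions are recalled in Section 2). Their main result, \cite[Theorem 5.11]{FL}, concerns the first ring. It says that $\KN(D,\star)$ consists of the fractions $f/g$ such that $\co(f)\subseteq\co(g)^\star$ and $\co(g)$ has the e.a.b.\ cancellation property. It also says that the localizations at maximal ideals are the Nagata rings of the minimal members of $\cL$. In particular $\KN(D,\star)$ is \emph{locally Nagata}, by which we mean that all its localizations at maximal ideals have the form $L(X)$.

For the second ring they proposed an analogous set of fractions $\SKN_{\co}(D,\star)$, and after \cite[Definition 5.10]{FL} they recorded their suspicion that
\begin{equation}\label{conj}
\SKN_{\co}(D,\star)=\SKN(D,\star).
\end{equation}
We refer to \eqref{conj} as their conjecture. They also left open whether $\SKN(D,\star)$ increases with $\star$.

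The closest later work is due to Guerrieri and Loper \cite{GL} and to Iplik\c{c}i Arodirik \cite{I}. Guerrieri and Loper write $D$ as an intersection of overrings $A$, each maximal with respect to excluding an element, and study $\bigcap A(X)$. They prove that this ring is $D(X)$ if $\overline D$ is a semilocal Pr\"ufer domain with sufficiently large residue fields. For several other constructions they verify that it is locally Nagata and that its integral closure is a Kronecker function ring. The paper \cite{I} studies the intersection of the Nagata rings of the local rings of a blow-up.

We answer three questions.
\begin{itemize}
\item \emph{Does the main theorem of \cite{FL} need cancellation?} It does not. The e.a.b.\ ideals can be replaced by any multiplicative system of finitely generated ideals that is closed under $\star$-equivalence (Theorem \ref{A}).

\item \emph{When are the localizations of $\SKN(D,\star)$ at maximal ideals the Nagata rings of the minimal strong monolocalities?} This happens exactly when $E\,\SKN(D,\star)\cap K=\bigcap_{L\in\cL'}EL$ for all nonzero $D$-submodules $E$ of $K$ (Theorem \ref{B}). Every locally Nagata ring between $D[X]$ and $K(X)$ arises in this way (Theorem \ref{B2}), whereas not all of them have the form $\KN(D,\star)$ (Example \ref{glue}).

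\item \emph{For which $D$ does \eqref{conj} hold for all $\star$?} It does exactly when $\overline D$ is Pr\"ufer and $D_P$ is a valuation domain for every nonmaximal prime $P$ (Theorem \ref{C}). It fails for some star operation on every non-Pr\"ufer integrally closed domain and on every Noetherian domain of dimension at least two (Corollary \ref{star}). It can fail for the $v$-operation (Example \ref{vex}).
\end{itemize}

Along the way we prove that $\SKN(D,\star)$ increases with $\star$ (Proposition \ref{strong}). We also remove the semilocal and residue field hypotheses from the theorem of Guerrieri and Loper (Theorem \ref{qP}), and show that the second of the two properties they verify always implies the first (Corollary \ref{pruf}). Two statements of \cite{FL}, which we cite in its arXiv numbering, need correction; see Remarks \ref{primes} and \ref{err}. Our proofs use neither of them.

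\section{Background}

We begin with notation and terminology, most of it from \cite{FL}.

\begin{itemize}
\item $\FF(D)$ is the set of nonzero $D$-submodules of $K$, and $\ff(D)$ is the set of the finitely generated ones.

\item A \emph{semistar operation} \cite{OM} is a closure operation $E\mapsto E^\star$ on $\FF(D)$ with $(xE)^\star=xE^\star$ for $0\ne x\in K$. It is a \emph{(semi)star operation} if $D^\star=D$. We put $E^{\star_f}:=\bigcup\{F^\star\mid F\in\ff(D),\,F\subseteq E\}$, and say that $\star$ has \emph{finite type} if $\star=\star_f$. We write $\star_1\le\star_2$ if $E^{\star_1}\subseteq E^{\star_2}$ for all $E$.

\item $d$ is the identity operation and $E^v:=(D:(D:E))$. For a nonempty family $\cT$ of overrings, $E^{\wedge_\cT}:=\bigcap_{T\in\cT}ET$.

\item An overring $T$ is a \emph{$\star$-overring} if $F^\star\subseteq FT$ for all $F\in\ff(D)$. In that case $T^{\star_f}=T$.

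\item $F\in\ff(D)$ is \emph{$\star$-e.a.b.} if $(FG)^\star\subseteq(FH)^\star$ implies $G^\star\subseteq H^\star$ for all $G,H\in\ff(D)$.

\item Let $L$ be a quasilocal overring in which every $\star$-e.a.b.\ ideal becomes principal. Then $L$ is a \emph{monolocality} if $L^{\star_f}=L$, and a \emph{strong monolocality} if it is a $\star$-overring. These rings form the sets $\cL$ and $\cL'$.

\item $F\in\ff(D)$ is \emph{almost $\star$-e.a.b.} if $FL$ is principal for all $L\in\cL'$. The set $\SKN_{\co}(D,\star)$ consists of the fractions $f/g$ with $f,g\in D[X]$ such that $\co(g)$ is almost $\star$-e.a.b.\ and $\co(f)\subseteq\co(g)^\star$.

\item A \emph{function ring} of $D$ is a ring $R$ with $D[X]\subseteq R\subseteq K(X)$. It defines a semistar operation of finite type by $E^{\star_R}:=ER\cap K$. For $R=\SKN(D,\star)$ this operation is denoted by $\star_{\ell'}$. For a prime $\p$ of $R$ we put $L(\p):=R_\p\cap K$; this is a quasilocal overring of $D$ dominated by $R_\p$.
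\end{itemize}

A polynomial over a domain $S$ is \emph{primitive} if its coefficients generate $S$, and $S(X)$ is obtained from $S[X]$ by inverting the primitive polynomials. If $S'$ dominates the quasilocal domain $S$, then $S'(X)$ dominates $S(X)$. An invertible ideal of a quasilocal domain is generated by one member of any given generating set.

We use three facts about contents.
\begin{enumerate}
\item[(C1)] (Dedekind--Mertens, \cite[Theorem 28.1]{G}.) If $n=\deg h$, then $\co(g)^{n+1}\co(h)=\co(g)^n\co(gh)$. In particular $\co(gh)=\co(h)$ when $g$ is primitive.
\item[(C2)] Consequently, if $E$ is an $S$-submodule of the quotient field $Q$ of a domain $S$, then $ES(X)\cap Q[X]=E[X]$.
\item[(C3)] Given $H\in\ff(D)$ and finitely many $p_i\in K[X]$, there is $h\in K[X]$ with $\co(h)=H$ and $\co(p_ih)=\co(p_i)H$ for all $i$. It suffices to attach generators of $H$ to widely spaced powers of $X$.
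\end{enumerate}

The next lemma collects familiar ideas on primitive polynomials and prestable ideals (cf. \cite{GH}, \cite{ES}). If $J$ has given generators $a_0,\dots,a_r$, we write $J^{[k]}$ for the module generated by $a_0^k,\dots,a_r^k$.

\begin{lemma}\label{tame}
Let $A$ be a quasilocal domain with quotient field $Q$ and residue field $\kappa$. Let $0\ne q\in Q[Y]$, and let $J$ be the $A$-module generated by the coefficients of $q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $q$ divides, in $Q[Y]$, a primitive polynomial of $A[Y]$.
\item[(ii)] $J\overline A$ is invertible.
\item[(iii)] If $W$ is a valuation overring dominating $A$ and $a$ is a coefficient of $q$ with $JW=aW$, then the residues of the coefficients of $q/a$ are algebraic over $\kappa$.
\end{enumerate}
If they hold, there is $n\ge0$ such that $J^N=J^{[N-n]}J^n$ for all $N>n$.
\end{lemma}

\begin{proof}
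(i)$\Rightarrow$(ii). Let $qh$ be primitive and $n:=\deg h$. The ring $A_1:=(J^n:J^n)$ lies between $A$ and $\overline A$. By (C1), $J\co(h)J^n=J^n$. Hence $J\co(h)A_1$ is an ideal of $A_1$, and it equals $A_1$ by the determinant trick. So $JA_1$ is invertible, which gives (ii). Checking locally, we get $J^{[k]}A_1=J^kA_1$ for $k\ge1$. Multiplication by the $A_1$-module $J^n$ gives the last assertion.

(ii)$\Rightarrow$(iii). The ring $W$ dominates a localization $A_2$ of $\overline A$ whose residue field is algebraic over $\kappa$. Since $JA_2$ is principal and $JW=aW$, we have $JA_2=aA_2$. Thus $q/a\in A_2[Y]$.

(iii)$\Rightarrow$(i). It suffices to show that every root $\theta$ of $q$ is a root of a primitive polynomial of $A[Y]$, since we may then multiply these polynomials. Suppose this fails for $\theta$, and let $M$ be the maximal ideal of $A$. Then $A[\theta]/MA[\theta]=\kappa[Y]$. Take a valuation ring of $Q(\theta)$ dominating $A[\theta]_{MA[\theta]}$, and let $W$ be its restriction to $Q$. The residue of $\theta$ is transcendental over $\kappa$ and is a root of the nonzero reduction of $q/a$. This contradicts (iii).
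\end{proof}

We call $q$ \emph{tame over $A$} when these conditions hold. A divisor of a tame polynomial is tame. For $z\in K(X)$, let $q_z$ be the denominator of $z$ in lowest terms. If $T$ is a quasilocal overring and $z\in T(X)$, then $q_z$ is tame over $T$.

\begin{corollary}[cf. \cite{GH}]\label{dich}
If $\overline D$ is Pr\"ufer, every nonzero $q\in K[X]$ divides a primitive polynomial of $D[X]$. If $\overline D$ is not Pr\"ufer, there are a valuation overring $V$, with center $P$ on $D$, and an element $u\in V$ whose residue is transcendental over $D_P/PD_P$.
\end{corollary}

\begin{proof}
In the first case $q$ is tame over $D_M$ for each maximal ideal $M$. So there are finitely many multiples $g_i\in D[X]$ of $q$ with $\sum\co(g_i)=D$, and $\sum X^{iN}g_i$ is primitive for large $N$. In the second case some $(1,u)\overline D$ is not invertible. Then $Y-u$ violates Lemma \ref{tame}(iii) over some $D_M$.
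\end{proof}

A function ring $R$ is locally Nagata if and only if $R_\m=L(\m)(X)$ for all $\m\in\Max(R)$.

\begin{lemma}\label{LN}
Let $R$ be a function ring of $D$.
\begin{enumerate}
\item Let $\m\in\Max(R)$. If $R\subseteq L(\m)(X)$ and $\m$ lies in the maximal ideal of $L(\m)(X)$, then $R_\m=L(\m)(X)$.
\item Let $R$ be locally Nagata. A quasilocal overring $T$ satisfies $R\subseteq T(X)$ if and only if it contains some $L(\m)$. Distinct maximal ideals give incomparable rings $L(\m)$.
\item If $R$ is locally Nagata and $E\in\FF(D)$, then $E^{\star_R}=\bigcap_\m EL(\m)$ and $ER\cap K[X]=E^{\star_R}[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypotheses say that $L(\m)(X)$ dominates $R_\m$. A primitive polynomial of $L(\m)[X]$ lies in $R_\m$ and is a unit of $L(\m)(X)$, so it is a unit of $R_\m$.

(2) If $R\subseteq T(X)$, choose $\m$ containing the center of $T(X)$ on $R$. Then $R_\m\subseteq T(X)$, so $L(\m)\subseteq T$. The converse is clear. Finally, $L(\m)\subseteq L(\m')$ gives $R_\m\subseteq R_{\m'}$, and so $\m=\m'$.

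(3) Apply (C2) to $ER=\bigcap_\m EL(\m)(X)$.
\end{proof}

\section{Kronecker--Nagata rings without cancellation}

We first let the class of denominators vary independently of $\star$.

\begin{definition}
A \emph{$\star$-system} is a subset $\cM$ of $\ff(D)$ that contains the nonzero principal fractional ideals, is closed under products, and contains each $G\in\ff(D)$ such that $G^\star=F^\star$ for some $F\in\cM$.

A polynomial $g\in K[X]$ is a \emph{denominator} of $z\in K(X)$ if
\[
\co(g)\in\cM,\qquad zg\in K[X],\qquad \co(zg)\subseteq\co(g)^\star .
\]
We write $\KN(D,\star,\cM)$ for the set of all $z$ that have a denominator. An \emph{$\cM$-monolocality} is a quasilocal overring $L$ such that $L^{\star_f}=L$ and $FL$ is principal for all $F\in\cM$.
\end{definition}

The $\star_f$-invertible members of $\ff(D)$ form a $\star$-system, which gives $\Na(D,\star)$. The system $\ff(D)$ gives $\Kr(D,\star)$. The $\star$-e.a.b.\ ideals form the system treated in \cite[Theorem 5.11]{FL}. The almost $\star$-e.a.b.\ ideals also form a $\star$-system, because $F^\star L=FL$ for $L\in\cL'$, and it gives $\SKN_{\co}(D,\star)$. For $\star=d$, the system generated by one ideal leads to the blow-ups considered in \cite{I}.

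Parts (1), (2) and (4) below follow the outline of \cite{FL}, with (C3) taking the place of cancellation. Part (3) needs a different argument.

\begin{theorem}\label{A}
Let $\star$ be any semistar operation on $D$, let $\cM$ be any $\star$-system, and put $R:=\KN(D,\star,\cM)$.
\begin{enumerate}
\item $R$ is a function ring of $D$. If $\co(g)=F\in\cM$, then $FR=F^\star R=gR$.
\item $R\subseteq L(X)$ for every $\cM$-monolocality $L$, and $L(\p)$ is an $\cM$-monolocality for every prime $\p$ of $R$.
\item $R$ is locally Nagata.
\item The map $\m\mapsto L(\m)$ is a bijection from $\Max(R)$ onto the set of minimal $\cM$-monolocalities. Every $\cM$-monolocality contains a minimal one, and $R$ is the intersection of the Nagata rings of the $\cM$-monolocalities.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g$ and $g_1$ be denominators of $z$ and $z_1$, with contents $F$ and $F_1$, and let $n:=\deg g_1$. By (C3) and (C1) there is $h$ with $\co(h)=F^n$ and
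\[
\co(gg_1h)=\co(gg_1)F^n=F^{n+1}F_1\in\cM .
\]
Then $gg_1h$ is a denominator of $z$, $z_1$, $z-z_1$ and $zz_1$. Hence $R$ is a ring, and any finitely many of its elements have a common denominator. Clearly $D[X]\subseteq R$. The last assertion holds because $g\in FR$ and $y/g\in R$ for all $y\in F^\star$.

(2) Let $g$ be a denominator of $z=f/g$. Then $\co(g)L=aL$ for a coefficient $a$ of $g$, and $\co(f)\subseteq(aL)^{\star_f}=aL$. So $z=(f/a)/(g/a)\in L(X)$.

Now let $\p$ be a prime and $F\in\cM$. By (1), $FR_\p$ is principal, so $FR_\p=aR_\p$ with $a\in F$. Hence $FL(\p)=aL(\p)$.

It remains to prove that $L(\p)$ is $\star_f$-closed. Let $H=(x_1,\dots,x_r)D\subseteq L(\p)$ and $y\in H^\star$. Choose $s\in R\setminus\p$ with all $sx_i\in R$, and let $g$ be a common denominator of $s$ and the $sx_i$. With $f:=sg$ we have $H\co(f)\subseteq\co(g)^\star$. Therefore $y\co(f)\subseteq(H\co(f))^\star\subseteq\co(g)^\star$. Thus $ys\in R$, and $y\in L(\p)$.

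(3) Let $\m\in\Max(R)$, and let $g$ be a denominator of $f/g\in\m$.

\smallskip\noindent\textbf{Claim.} \emph{If $\alpha$ is a coefficient of $f$, then $\alpha/g\in\m$.}

Otherwise $1=\mu+r\alpha/g$ with $\mu\in\m$ and $r\in R$. Write $\mu=f_1/g_1$ and $r=f_2/g_1$ with a common denominator $g_1$. Put
\[
F:=\co(g),\qquad F_1:=\co(g_1),\qquad H:=\co(f_1)F+\co(f)F_1 .
\]
From $gg_1=f_1g+\alpha f_2$ we get $\co(gg_1)\subseteq H^\star\subseteq(FF_1)^\star$.

By (C3), and after multiplying by a large power of $X$, we can find $p$ and $p_1$ with contents $F$ and $F_1$ such that $\varphi:=f_1p+fp_1$ has content $H$. Note that
\[
\frac{\varphi}{gg_1}=\mu\cdot\frac pg+\frac fg\cdot\frac{p_1}{g_1}\in\m .
\]
Let $n:=\deg g_1$, and choose $h$ with $\co(\varphi h)=HF^n$ and $\co(gg_1h)=\co(gg_1)F^n=F^{n+1}F_1$. These two contents have the same $\star$-closure. Hence $\co(\varphi h)\in\cM$, and $\varphi h$ is a denominator of $gg_1/\varphi$. So $\m$ contains a unit, and this contradiction proves the Claim.

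\smallskip
Choose a coefficient $a$ of $g$ with $aR_\m=gR_\m$. By the Claim, the coefficients of $f/a$ lie in $\m R_\m\cap K$, the maximal ideal of $L(\m)$. Also $g/a$ is primitive over $L(\m)$. Therefore $f/g$ lies in the maximal ideal of $L(\m)(X)$. By (2), Lemma \ref{LN}(1) applies.

(4) This follows from (2), (3) and Lemma \ref{LN}(2).
\end{proof}

Every strong monolocality is an $\cM$-monolocality for the system $\cM$ of almost $\star$-e.a.b.\ ideals. So we obtain the following.

\begin{corollary}\label{KNc}
$\SKN_{\co}(D,\star)$ is a locally Nagata subring of $\SKN(D,\star)$.
\end{corollary}

\begin{remark}\label{primes}
In \cite[Theorem 5.11(6)]{FL} the equality $R_\p=L(\p)(X)$ is stated for all primes $\p$. It can fail when $\p$ is not maximal. Take $D=k[a,b]_{(a,b)}$, with $k$ a field, and $\star=d$, so that $R=D(X)$. For $\p=(a+bX)R$ we have $\p\cap D=0$ and $L(\p)=K$, while $R_\p\ne K(X)$.
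\end{remark}

\section{Strong Kronecker--Nagata rings}

We start by showing that the e.a.b.\ condition in the definition of $\cL'$ is redundant. The cancellation argument is the one used for $\wedge_\cT$ in \cite[Proposition 7.1]{FL}.

\begin{proposition}\label{strong}
The strong monolocalities of $\star$ are exactly the quasilocal $\star$-overrings. Consequently $\star_1\le\star_2$ implies $\SKN(D,\star_1)\subseteq\SKN(D,\star_2)$.
\end{proposition}

\begin{proof}
Let $L$ be a quasilocal $\star$-overring and let $F$ be $\star$-e.a.b. Suppose $FGL\subseteq FHL$ with $G,H\in\ff(D)$. Then $FG\subseteq FH_1$ for some $H_1\in\ff(D)$ contained in $HL$, so $G\subseteq H_1^\star\subseteq HL$. Thus $FL$ can be cancelled from inclusions of nonzero finitely generated fractional ideals of $L$. A finitely generated ideal with this property is invertible \cite[Lemma 1 and Theorem 1]{AA}, so $FL$ is principal. For the last assertion, note that every $\star_2$-overring is a $\star_1$-overring.
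\end{proof}

The next result applies to every intersection of Nagata rings. In it, $Y$ is a second indeterminate.

\begin{proposition}\label{crit}
Let $\cT$ be a nonempty family of quasilocal overrings of $D$, let $R:=\bigcap_{T\in\cT}T(X)$, and let $\m\in\Max(R)$. Then $R_\m=L(\m)(X)$ if and only if $q_z(Y)$ is tame over $R_\m$ for every $z\in R$.
\end{proposition}

\begin{proof}
Put $A:=R_\m$ and $L:=L(\m)$. If $A=L(X)$, each $q_z$ is tame over $L$, hence over $A$. Conversely, assume that each $q_z$ is tame over $A$.

\smallskip\noindent\textbf{Claim 1.} \emph{There is a valuation overring $V$ of $D$ such that $V(X)$ dominates $A$.}

Let $\cV$ be the set of valuation overrings that contain a member of $\cT$, and put
\[
B:=\bigcap_{W\in\cV}W(X)=\KN(D,\wedge_\cV,\ff(D))\supseteq R .
\]
Suppose that $r_1,\dots,r_k\in\m$ generate the unit ideal of $B$. Write them as fractions of polynomials over one denominator, and take $N$ larger than the degrees of the numerators. In each $W(X)$ the value of $r:=\sum X^{iN}r_i$ is the least of the values of the $r_i$, which is $0$. Every $T\in\cT$ is dominated by some $W\in\cV$, so $r$ is a unit of every $T(X)$. Then $r\in\m$ is a unit of $R$, which is absurd.

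Hence $\m$ lies in a maximal ideal $\n$ of $B$. By Theorem \ref{A}, $B_\n=V(X)$, where $V$ is quasilocal and every member of $\ff(D)$ becomes principal in $V$. So $V$ is a valuation domain.

\smallskip\noindent\textbf{Claim 2.} \emph{If $z\in R$, then $z(Y)\in A(Y)$.}

Clearing denominators, we find a multiple $G\in R[Y]$ of $q_z(Y)$ that is primitive over $A$. For $T\in\cT$, (C2) gives
\[
G\,z(Y)\in T(X)(Y)\cap K(X)[Y]=T(X)[Y].
\]
So $G\,z(Y)\in R[Y]$, and Claim 2 follows.

\smallskip
Define $\pi_1:=Y$ and $\pi_{n+1}:=1+\pi_1\cdots\pi_n$. These are pairwise comaximal monic polynomials in $\mathbb Z[Y]$. If $w\in K(Y)$ has denominator prime to $\pi_n$, let $\rho_n(w)\in K[Y]$ be the polynomial of degree less than $\deg\pi_n$ that is congruent to $w$ modulo $\pi_n$. The map $\rho_n$ is $K$-linear on its domain.

A primitive polynomial over a quasilocal domain $S$ is a unit of $S[Y]/(\pi_n)$ for almost all $n$, as one sees over the residue field. Therefore, if $D\subseteq S$ and $w\in S(Y)\cap K(Y)$, then $\rho_n(w)$ is defined and lies in $S[Y]$ for almost all $n$. If moreover $w$ is a unit of $S(Y)$, then $\rho_n(w)$ is primitive over $S$ for almost all $n$. Apply this with $S=A$ and with $S=V$, noting that $V$ dominates $L$. We obtain:

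\smallskip\noindent\textbf{Claim 3.} \emph{If $r\in R$, then $\rho_n(r(Y))\in L[Y]$ for almost all $n$. If $r\notin\m$, this polynomial is primitive over $L$ for almost all $n$.}

\smallskip
Now fix $z\in R$, and let $G=\sum G_iY^i$ be as in Claim 2, with $G_j\notin\m$. By Claim 3, a suitable coefficient of a suitable $\rho_n$ defines a $K$-linear map $\lambda:\sum KG_i\to K$ such that all $\lambda(G_i)$ lie in $L$ and $\lambda(G_j)$ is a unit of $L$.

Divisibility by $q_z(Y)\in K[Y]$ is expressed by homogeneous $K$-linear equations in the coefficients. So the primitive polynomial $g:=\sum\lambda(G_i)Y^i\in L[Y]$ is a multiple of $q_z(Y)$. By Claim 2 and (C2), $g\,z(Y)\in A(Y)\cap K[Y]=L[Y]$. Hence $z\in L(X)$.

Thus $R\subseteq L(X)$. Since $V(X)$ dominates both $A$ and $L(X)$, Lemma \ref{LN}(1) gives $A=L(X)$.
\end{proof}

Lemma \ref{tame}(ii) now yields the following.

\begin{corollary}\label{pruf}
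An intersection of Nagata rings of quasilocal overrings of $D$ is locally Nagata whenever its integral closure is Pr\"ufer.
\end{corollary}

To apply the criterion we must transfer tameness from a family of overrings to another ring. The integer $n$ of Lemma \ref{tame} may vary within the family, so we use a module that need not be finitely generated.

\begin{lemma}\label{transfer}
Let $\cT$ be a nonempty family of quasilocal overrings of $D$. Let $A$ be a quasilocal ring with $D\subseteq A\subseteq K(X)$ such that $E^{\wedge_\cT}\subseteq EA$ for all $E\in\FF(D)$. If $q\in K[Y]$ is tame over every $T\in\cT$, then it is tame over $A$.
\end{lemma}

\begin{proof}
Let $J:=\co(q)$, generated by the $r+1$ coefficients of $q$, and let $\kappa$ be the residue field of $A$. Suppose that $q$ is not tame over $A$. By Lemma \ref{tame} there are a valuation overring $W$ dominating $A$ and coefficients $a,b$ of $q$ such that $JW=aW$ and the residue $t$ of $b/a$ is transcendental over $\kappa$.

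For $N>n\ge0$, let $\Lambda(n,N)$ be the $\kappa$-span of the image of $a^{-N}J^{[N-n]}J^n$ in the residue field $k_W$ of $W$. Its dimension is at most $(r+1)^{n+1}$, whatever $N$ is.

\smallskip\noindent\textbf{Claim.} \emph{There are integers $N_n>n$ and $0\le i_n\le N_n$ such that the sum $\kappa+\sum_{n\ge0}t^{-i_n}\Lambda(n,N_n)$ is direct.}

Let $\nu$ be a valuation of $k_W$ that is trivial on $\kappa$ and has $\nu(t)\ne0$. Elements with distinct values are linearly independent over $\kappa$. So the nonzero elements of a $\kappa$-subspace of dimension $e$ take at most $e$ values.

Suppose that the choices have been made below $n$, and let $\Psi$ be the sum obtained so far, including $\kappa$. Take $N_n$ larger than both $n$ and $(r+1)^{n+1}\dim\Psi$. If $t^{-i}\Lambda(n,N_n)\cap\Psi\ne0$, then $i\nu(t)$ is the difference of a value on $\Lambda(n,N_n)$ and a value on $\Psi$. This happens for fewer than $N_n$ integers $i$, so we can choose $i_n$. The Claim follows.

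\smallskip
Put
\[
E:=\sum_{n\ge0}\bigl(a^{N_n-i_n}b^{i_n}\bigr)^{-1}J^{[N_n-n]}J^n .
\]
Then $EA\subseteq W$, and the image of $EA$ in $k_W$ does not contain $1$, by the Claim. On the other hand, let $T\in\cT$. By Lemma \ref{tame} there is $n$ with
\[
a^{N_n-i_n}b^{i_n}\in J^{N_n}T=J^{[N_n-n]}J^nT .
\]
So $1\in ET$. Therefore $1\in E^{\wedge_\cT}\subseteq EA$, a contradiction.
\end{proof}

We can now say exactly when the local part of \cite[Theorem 5.11]{FL} holds for the strong ring. The analogue of (iii) for $\KN(D,\star)$ is always true \cite[Proposition 6.3]{FL}.

\begin{theorem}\label{B}
Let $\star$ be a semistar operation on $D$ and $R:=\SKN(D,\star)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For each $\m\in\Max(R)$, the ring $R_\m$ is the Nagata ring of a strong monolocality.
\item[(ii)] $R$ is locally Nagata, $\m\mapsto L(\m)$ is a bijection from $\Max(R)$ onto the set of minimal strong monolocalities, and every strong monolocality contains a minimal one.
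\item[(iii)] $\star_{\ell'}=\wedge_{\cL'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) follow from Lemma \ref{LN}(2) and (3).

(iii)$\Rightarrow$(i). Let $\m\in\Max(R)$. For every $E\in\FF(D)$ we have $E^{\wedge_{\cL'}}=ER\cap K\subseteq ER_\m$. If $z\in R$, then $q_z$ is tame over each member of $\cL'$, hence over $R_\m$ by Lemma \ref{transfer}. By Proposition \ref{crit}, $R_\m=L(\m)(X)$. For $F\in\ff(D)$ it follows that
\[
F^\star\subseteq F^{\wedge_{\cL'}}\subseteq FR_\m\cap K=FL(\m).
\]
So $L(\m)\in\cL'$ by Proposition \ref{strong}.
\end{proof}

No other function ring is locally Nagata.

\begin{theorem}\label{B2}
The maps $R\mapsto\star_R$ and $\star\mapsto\SKN(D,\star)$ are mutually inverse bijections between the locally Nagata function rings of $D$ and the semistar operations on $D$ that satisfy $\star=\star_{\ell'}=\wedge_{\cL'}$.
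\end{theorem}

\begin{proof}
For such an operation $\star$, the ring $\SKN(D,\star)$ is locally Nagata by Theorem \ref{B}, and it induces $\star_{\ell'}=\star$.

Conversely, let $R$ be locally Nagata and put $\star:=\star_R$. By Lemma \ref{LN}(3), $\star=\wedge_\cT$ with $\cT=\{L(\m)\mid\m\in\Max(R)\}$. So $\cT\subseteq\cL'$ and $\SKN(D,\star)\subseteq R$.

Let $T\in\cL'$ and $z\in R$. As $\star$ has finite type, $E^\star\subseteq ET$ for all $E\in\FF(D)$. By Lemma \ref{transfer}, $q_z$ divides a primitive polynomial $g\in T[X]$. By Lemma \ref{LN}(3),
\[
gz\in TR\cap K[X]=T^\star[X]=T[X].
\]
Hence $R\subseteq T(X)$. It follows that $\SKN(D,\star)=R$ and $\star_{\ell'}=\star$. By Lemma \ref{LN}(2), every $T\in\cL'$ contains a member of $\cT$, so $\wedge_{\cL'}=\star$.
\end{proof}

\section{The two strong rings compared}

We turn to the conjecture \eqref{conj}. By Corollary \ref{KNc}, it fails whenever $\SKN(D,\star)$ is not locally Nagata. To produce such rings we use the classical fact that two subfields of finite index in $k(t)$ may meet in $k$. For related uses of pullback rings, see \cite{GL}.

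\begin{lemma}\label{obs}
Let $V$ be a valuation overring of $D$ with center $P$. Let $u\in V$ have residue $t$ transcendental over $k:=D_P/PD_P$. Let $T_1$ and $T_2$ be the localizations of $D[u^2-u]$ and $D[u^3-u^2]$ at the centers of $V$.
\begin{enumerate}
\item Suppose that $T_1$ and $T_2$ are $\star$-overrings and that $u^2\in(1,u,u^3)^\star$. Choose $0\ne a\in D$ with $au\in D$. Then $z:=a^2/(X-u)$ belongs to $\SKN(D,\star)$, but to no locally Nagata function ring contained in $\SKN(D,\star)$. In particular \eqref{conj} fails.
\item The hypotheses of \textup{(1)} hold for $\star=\wedge_{\{T_1,T_2\}}$. If $u^2\in(1,u,u^3)^v$, they also hold for the (semi)star operation $E\mapsto E^v\cap ET_1\cap ET_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L\in\cL'$, and write $u^2=\alpha+\beta u+\gamma u^3$ with $\alpha,\beta,\gamma\in L$. The polynomial $g:=\gamma X^3-X^2+\beta X+\alpha$ is primitive over $L$, and
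\[
g=(X-u)h,\qquad h:=\gamma X^2+(\gamma u-1)X+(\gamma u^2-u+\beta).
\]
Since $a^2h\in L[X]$, we get $z=a^2h/g\in L(X)$. So $z\in\SKN(D,\star)$.

The residue fields of $T_1$ and $T_2$ are $k_1:=k(t(t-1))$ and $k_2:=k(t^2(t-1))$. We claim that $k_1\cap k_2=k$. Suppose that $\rho\in k_1\cap k_2$ is not constant. After inverting $\rho$ or subtracting a constant, we may assume that $\rho$ vanishes at $t=0$. Since $\rho\in k_1$, its orders at $t=0$ and $t=1$ are equal. Since $\rho\in k_2$, the first order is twice the second. This is impossible.

Now suppose that $z\in R\subseteq\SKN(D,\star)$ with $R$ locally Nagata. By Proposition \ref{strong}, $R\subseteq T_1(X)\cap T_2(X)$. Both rings $T_i(X)$ are dominated by $V(X)$, so they have the same center on $R$. If $\m$ is a maximal ideal containing this center, then $L(\m)\subseteq T_1\cap T_2$. As $z\in L(\m)(X)$, the element $u$ is a root of a primitive polynomial over $L(\m)$. Reducing in $V$, we find that $t$ is algebraic over $k_1\cap k_2=k$, a contradiction.

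(2) It suffices to note that $u^2=u+(u^2-u)\in(1,u)T_1$ and $u^2=u^3-(u^3-u^2)\in(1,u^3)T_2$.
\end{proof}

\begin{theorem}\label{qP}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\overline D$ is a Pr\"ufer domain.
\item[(ii)] $\bigcap_{T\in\cT}T(X)=\bigl(\bigcap_{T\in\cT}T\bigr)(X)$ for every nonempty family $\cT$ of overrings.
\item[(iii)] $\SKN(D,\star)$ is locally Nagata for every semistar operation $\star$.
\item[(iv)] Equality \eqref{conj} holds for every operation of the form $\wedge_\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Corollary \ref{dich}, each $z\in K(X)$ can be written as $f/g$ with $g\in D[X]$ primitive and $f\in K[X]$. By (C2), $z\in T(X)$ if and only if $f\in T[X]$. This proves (ii).

For (iv), let $\star=\wedge_\cT$ and $z\in\SKN(D,\star)$. All localizations of members of $\cT$ at prime ideals belong to $\cL'$. Hence $\co(f)\subseteq\bigcap_{T\in\cT}T=\co(g)^\star$, and $z\in\SKN_{\co}(D,\star)$.

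Condition (ii) implies (iii), because the localizations of a Nagata ring $S(X)$ at maximal ideals are the rings $S_M(X)$ with $M\in\Max(S)$ \cite[Section 33]{G}. Finally, if (i) fails, then (iii) and (iv) fail by Corollary \ref{dich} and Lemma \ref{obs}.
\end{proof}

\begin{remark}\label{err}
It is asserted in \cite[Proposition 7.3(3)]{FL} that $\KN(D,\wedge_\cT)=\SKN(D,\wedge_\cT)$ for every family $\cT$ of quasilocal overrings. Lemma \ref{obs} disproves this, since the first ring is always locally Nagata. The proof given there identifies $\Na(D,\wedge_\cT)$ with $\bigcap_{T\in\cT}T(X)$. That identification already fails when $\cT$ is the set of all valuation overrings of a non-Pr\"ufer integrally closed domain.
\end{remark}

For operations that are not induced by overrings there is a second obstruction, which is visible on constants. Together the two obstructions give the complete answer.

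\begin{theorem}\label{C}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\SKN_{\co}(D,\star)=\SKN(D,\star)$ for every semistar operation $\star$ on $D$.
\item[(ii)] $\overline D$ is a Pr\"ufer domain, and $D_P$ is a valuation domain for every nonmaximal prime ideal $P$ of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{qP}, $\overline D$ is Pr\"ufer. Suppose that $P$ is a nonmaximal prime and that $D_P$ is not a valuation domain. Then there is $w\in\overline D\setminus D_P$, and we put $G:=D[w]\in\ff(D)$.

Choose $s\in D\setminus P$ whose image in $D/P$ is not a unit. Choose a valuation overring $W$ of $D/P$ in which this image is still not a unit, and let $T$ be the inverse image of $W$ in $D_P$. Define a semistar operation on $D$ by
\[
E^\star:=(T:(T:E))\cap ED_P .
\]
We show that $1/s\in\SKN(D,\star)\setminus\SKN_{\co}(D,\star)$.

If $ysG\subseteq T$, then $ys$ and $ysw$ lie in $D_P$. As $w\notin D_P$, this forces $y\in PD_P\subseteq T$. Thus $(T:sG)\subseteq T$. Since also $1\in sGD_P$, we have $1\in(sG)^\star$. For $L\in\cL'$, it follows that $s$ is a unit of the ring $GL$. This ring is integral over $L$, so $s$ is a unit of $L$. Hence $1/s\in\SKN(D,\star)$.

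Suppose that $1/s\in\SKN_{\co}(D,\star)$. Then $s^{-1}F\subseteq F^\star$ for some almost $\star$-e.a.b.\ ideal $F$. Since $D_P\in\cL'$, we may scale $F$ so that $FD_P=D_P$. Then $FT$ contains $PD_P$, and $FT/PD_P$ is a nonzero finitely generated fractional ideal of $W$. So $FT=eT$ for some $e\ne0$. Now $F^\star\subseteq eT$, whence $s^{-1}eT\subseteq eT$. This gives $s^{-1}\in T$, contrary to the choice of $W$.

\smallskip
(ii)$\Rightarrow$(i). Fix $\star$, and put $S:=\bigcap_{L\in\cL'}L$ and $C:=S\cap\overline D$.

\smallskip\noindent\textbf{Claim 1.} \emph{For each $x\in S$ there is a ring $G\in\ff(D)$ with $D\subseteq G\subseteq\overline D$ and $x\in G^\star$.}

The $\ff(D)$-monolocalities are valuation domains and $\star$-overrings, so they lie in $\cL'$. By Theorem \ref{A}(4), $x\in\KN(D,\star,\ff(D))$. Thus $xH\subseteq H^\star$ for some $H\in\ff(D)$. Since $\overline D$ is Pr\"ufer, $HH'\overline D=\overline D$ for some $H'\in\ff(D)$. Put $G:=D[HH']$. By lying over, $HH'G=G$. Therefore $xG\subseteq(HH'G)^\star=G^\star$.

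\smallskip\noindent\textbf{Claim 2.} \emph{If $x\in S$ and $M\in\Max(C)$, then $x\in C_M$ or $x^{-1}\in MC_M$.}

This is the argument of the $u,u^{-1}$ lemma (cf. \cite[Theorem 67]{Ka}). By Corollary \ref{dich}, $x$ is a root of a primitive polynomial $a_nY^n+\dots+a_0$ over $C_M$. Take $n$ minimal. The ring $C_M$ is integrally closed in $S_{C\setminus M}$, so $a_nx\in C_M$. If $a_n$ is a unit, then $x\in C_M$.

Suppose that $a_n$ is not a unit, and put $b:=a_nx+a_{n-1}\in C_M$. The relation $bx^{n-1}+a_{n-2}x^{n-2}+\dots+a_0=0$ has no unit coefficient, by minimality. Hence $a_{n-1}$ is a unit, and so is $a_nx=b-a_{n-1}$. Then $x^{-1}\in MC_M$.

\smallskip\noindent\textbf{Claim 3.} \emph{$S\subseteq C^{\star_f}$.}

Let $x\in S$, and let $G$ be as in Claim 1. The ideal $I:=\{c\in C\mid cx\in C^{\star_f}\}$ contains both $(C:_Cx)$ and $(C:_CG)$. Suppose that $I\subseteq M\in\Max(C)$. Then $x\notin C_M$ and $G\not\subseteq C_M$.

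By Claim 2, $C_M[x]$ is obtained from $C_M$ by inverting a nonunit. Its localizations at primes are therefore rings $C_Q$ with $Q$ nonmaximal. As $C$ is integral over $D$, the prime $Q\cap D$ is nonmaximal. So $C_Q$ contains the valuation domain $D_{Q\cap D}$ and is itself a valuation domain. Thus $C_M[x]$ is integrally closed, and $G\subseteq C_M[x]\subseteq S_{C\setminus M}$. Since $G$ is integral over $D$, we get $G\subseteq C_M$, a contradiction. Hence $I=C$, which proves Claim 3.

\smallskip
Finally, let $z\in\SKN(D,\star)$. Write $z=f/g$ with $g\in D[X]$ primitive; then $f\in S[X]$ by (C2). By Claim 3, $\co(f)\subseteq G_0^\star$ for some finitely generated $D$-subalgebra $G_0$ of $C$. We have $G_0\in\ff(D)$ and $G_0L=L$ for all $L\in\cL'$, so $G_0$ is almost $\star$-e.a.b. Choose $h$ with $\co(h)=G_0$. Then $\co(gh)=G_0$ and $\co(fh)\subseteq G_0^\star G_0\subseteq G_0^\star$. Hence $z=fh/gh\in\SKN_{\co}(D,\star)$.
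\end{proof}

For two large classes of domains, the answer is the same when one requires $D^\star=D$.

\begin{corollary}\label{star}
Let $D$ be integrally closed [respectively, Noetherian]. The following are equivalent.
\begin{enumerate}
\item[(i)] Equality \eqref{conj} holds for all semistar operations on $D$.
\item[(ii)] Equality \eqref{conj} holds for all (semi)star operations on $D$.
\item[(iii)] $D$ is Pr\"ufer [respectively, $\dim D\le1$].
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (iii)$\Rightarrow$(i) follows from Theorem \ref{C}, together with the Krull--Akizuki theorem in the Noetherian case. The implication (i)$\Rightarrow$(ii) is trivial. Assume that (iii) fails. By Lemma \ref{obs} it suffices to find $V$ and $u$ as there with $u^2\in(1,u,u^3)^v$. This membership holds if, for $x\in K$,
\begin{equation}\label{vcond}
xu,\ xu^3\in D\quad\Longrightarrow\quad xu^2\in D .
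\end{equation}

If $D$ is integrally closed, take $V$ and $u$ from Corollary \ref{dich}. Then \eqref{vcond} follows from $(xu^2)^2=(xu)(xu^3)$.

If $D$ is Noetherian, choose a prime $P$ of height two and elements $a,b\in P$ that form a system of parameters of $D_P$. After replacing $b$ by a power, we may assume that $(aD:_Db)=(aD:_Db^2)$. Parameters are analytically independent \cite[Theorem 14.5]{M}, so $u:=b/a$ is not a root of a primitive polynomial over $D_P$. Lemma \ref{tame} then provides $V$. Suppose that $y:=xu$ and $xu^3$ lie in $D$. Then $yb^2=a^2xu^3\in aD$, so $yb\in aD$. Thus $xu^2=yb/a\in D$.
\end{proof}

For a general domain we do not claim that condition (ii) of Theorem \ref{C} is necessary when only (semi)star operations are allowed.

\section{Constructions and Examples}

The first example shows that \eqref{conj} can fail for a classical operation, even though $\SKN(D,\star)$ is locally Nagata.

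\begin{example}\label{vex}
\emph{Let $D:=\mathbb Z_{(2)}+y\,\mathbb Q(i)[[y]]$. Then $\overline D$ is Pr\"ufer, and $1/2\in\SKN(D,v)\setminus\SKN_{\co}(D,v)$.}

Put $V:=\mathbb Q(i)[[y]]$ and $P:=yV$. Then $\overline D=\mathbb Z_{(2)}[i]+P$ is a valuation domain, and $D_P=\mathbb Q+P$. In the proof of Theorem \ref{C}, take $w=i$, $s=2$ and $W=\mathbb Z_{(2)}$. Then $T=D$ and $E^\star=E^v\cap ED_P$. The two rings in \eqref{conj} depend only on the restriction of the operation to $\ff(D)$. So it suffices to show that $F^v\subseteq FD_P$ for all $F\in\ff(D)$.

Scale $F$ so that $FV=V$. Then $P\subseteq F$, and $F/P$ is a free $\mathbb Z_{(2)}$-module of rank one or two. In the first case $F$ is principal. In the second, $FD_P=V=(D:P)$ is divisorial and so contains $F^v$.
\end{example}

We close by showing that Theorem \ref{B} covers rings that lie outside the reach of both \cite[Theorem 5.11]{FL} and Theorem \ref{A}. The idea is the familiar one of making a nonprojective variety by gluing curves along a map that changes degrees (cf. \cite{F} for such gluings).

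\begin{example}\label{glue}
\emph{There are a Noetherian domain $D$ and a locally Nagata function ring $R$ of $D$ that is not of the form $\KN(D,\star,\cM)$ for any $\star$ and $\cM$.} By Theorem \ref{B2}, the operation $\star_R$ then satisfies the conditions of Theorem \ref{B}, but not \eqref{conj}.

Let $k$ be a field, and put
\[
D_1:=k[s,a,b],\qquad J:=(a,b)D_1,\qquad t:=b/a,
\]
\[
D:=\{x\in D_1\mid x(0,0,0)=x(1,0,0)\}.
\]
Then $D$ is a finitely generated $k$-algebra with integral closure $D_1$. Let $R_1$ be the ring of all $f/g$ such that, for some $n\ge0$, the coefficients of $g$ generate $J^n$ over $D_1$ and those of $f$ lie in $J^n$. By Theorem \ref{A} applied to $D_1$ and $d$, the ring $R_1$ is the intersection of the $L(X)$, where $L$ runs over the quasilocal overrings of $D_1$ that contain $t$ or $1/t$.

For $j=0,1$, let $O_j:=k[s,a,t]_{(s-j,\,a)}$, and let $\phi_j:O_j(X)\to k(t)(X)$ be the residue map. Let $\psi$ be the $k(X)$-endomorphism of $k(t)(X)$ with $\psi(t)=t^2$. Define
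\[
T:=\{x\in O_0\cap O_1\mid\phi_1(x)=\psi\phi_0(x)\},\qquad
R:=\{z\in R_1\mid\phi_1(z)=\psi\phi_0(z)\}.
\]

\smallskip\noindent\textbf{Claim 1.} \emph{$T$ is a quasilocal overring of $D$, and $R=R_1\cap T(X)$.}

The ring $O:=O_0\cap O_1$ has two maximal ideals, and its quotient by the Jacobson radical is $k(t)\times k(t)$. The ring $T$ is the inverse image of the graph of $\psi$. So $T$ is quasilocal, it contains $D$, and $O$ is integral over $T$. By Lemma \ref{tame}, each primitive polynomial over $O$ divides a primitive polynomial over $T$, and the quotient lies in $O[X]$ by (C2). Hence each $z\in O(X)=O_0(X)\cap O_1(X)$ can be written as $f/g$ with $f\in O[X]$ and $g\in T[X]$ primitive. Then $\phi_1(z)=\psi\phi_0(z)$ if and only if $f\in T[X]$, that is, if and only if $z\in T(X)$.

\smallskip\noindent\textbf{Claim 2.} \emph{$R$ is locally Nagata.}

Put $w:=1/(1+tX)$ and $e:=1/(1-tX^2)$. The elements $w$, $e$, $\psi(w)$ and $\psi(e)$ lie in $R_1$, and $w^2-2\psi(e)w+\psi(e)=0$. Moreover
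\[
w':=(1-s)w+s\psi(w)\in R,\qquad e':=(1-s)e+s\psi(e)\in R .
\]
The element $(w-w')(w^2-2e'w+e')$ of $R_1$ is killed by both $\phi_0$ and $\phi_1$, so it lies in $R$. Thus $w=a/(a+bX)$ is integral over $R$, and so is $b/(a+bX)=(1-w)/X$. Since $D_1\subseteq\overline R$, we get $J\overline R=(a+bX)\overline R$.

For $z\in R$, the polynomial $q_z$ divides a polynomial whose coefficients generate some $J^n$ over $D_1$. By Lemma \ref{tame}, $q_z$ is tame over every $R_\m$. Proposition \ref{crit} now applies, by Claim 1.

\smallskip\noindent\textbf{Claim 3.} \emph{$R$ is not of the form $\KN(D,\star,\cM)$.}

Suppose that it is, and let $g$ be a denominator of $s(s-1)w\in R$. Then $a+bX$ divides $g$. By Theorem \ref{A}(1), $\co(g)L$ is principal for every quasilocal overring $L$ with $R\subseteq L(X)$. Scale $g$ so that it lies in $D_1[X]$ and has coprime coefficients. Let $n$ be the largest integer with $g\in J^n[X]$. By Gauss's lemma, $n\ge1$.

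In the factorial ring $k[s,a,t]$, the coefficients of $g$ generate a locally principal ideal, hence a principal one. They are coprime in $k[s,a,t][1/a]=D_1[1/a]$, so this ideal is $(a^n)$. In the same way they generate $(b^n)$ in $k[s,b,1/t]$. Put $g_j:=\phi_j(g/a^n)\in k[t][X]$. Then $g_j$ is primitive over $k[t]$, and $g_j/t^n$ is primitive over $k[1/t]$. So $g_j$ has degree exactly $n$ in $t$.

Since $\co(g)T$ is principal, some constant multiple of $g$ is primitive over $T$. Hence $g_1$ and $\psi(g_0)$ are proportional over $k(t)$. Both are primitive over $k[t]$, so they are proportional over $k$. Comparing degrees in $t$ gives $n=2n$, which contradicts $n\ge1$.
\end{example}

\end{document}
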